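\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title[Level circles and the Weinstein conjecture]{Level circles of pseudo-holomorphic curves and the Weinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of Weimin Chen's theorem [C] on closed characteristics in symplectic 4-manifolds. We start, as he does, from Taubes' pseudo-holomorphic curves. To pass from the curves to closed characteristics we need only the Cauchy--Schwarz inequality and the theorems of Fubini and Arzel\`a--Ascoli.

A hypersurface $S$ in a symplectic manifold $(X,\omega)$ has \emph{contact type} if $\omega|_S=d\alpha$ for a contact form $\alpha$ on $S$. Write $\xi=\ker\alpha$, and let $v$ be the Reeb field, so that $\alpha(v)=1$ and $d\alpha(v,\cdot)=0$. The \emph{closed characteristics} of $S$ are the periodic orbits of $v$. Throughout, hypersurfaces have no boundary, $X$ is connected, and Chern classes and homology classes are integral.

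\begin{conj}[Weinstein {[W]}]
Every compact hypersurface $S$ of contact type with $H^1(S;\R)=0$ carries a closed characteristic.
\end{conj}

The result to be proved is Theorem 1.2 of [C].

\begin{thm}[Chen]
Let $(X,\omega)$ be a closed symplectic 4-manifold with $b_2^+(X)>1$. Let $S\subset X$ be a compact hypersurface of contact type, with $\alpha$ and $\xi$ as above, oriented by $\alpha\wedge d\alpha$.
\begin{enumerate}
\item The Poincar\'e dual of $c_1(\xi)$ is represented by finitely many closed characteristics, all oriented by $-\alpha$. In particular, one exists if $c_1(\xi)\neq0$.
\item A closed characteristic also exists if $S$ is the boundary of a submanifold $W\subset X$ on which $\omega$ is exact and for which $c_1(W)\ne0$.
\end{enumerate}
\end{thm}

As in the proof in [C], the characteristics in (1) may be repeated or multiply covered. We do not assume that $S$ is connected or that $\alpha$ is nondegenerate. In (2), the class $c_1(W)$ may be torsion, and each boundary component of $W$ may be convex or concave.

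Chen stretches the neck along $S$ and takes a limit of pseudo-holomorphic annuli. To find the annuli and make them converge, he uses a genus bound, monotonicity, a combinatorial study of graphs of Morse functions, a bound on conformal moduli, and elliptic estimates. Limits of curves in a neck can now be taken by general theorems. One is SFT compactness [BEHWZ], which needs a genus bound. Another is Taubes' compactness theorem for holomorphic currents, which does not; see Hutchings [Hu, \S3] for its use in neck stretching. Fish and Hofer [FH] stretch along a whole interval of energy levels. Using their theory of feral curves, they obtain periodic orbits on almost every level from curves of bounded area and genus. Each of these routes rests on a substantial analytic theory of sequences of curves. The existence statements in Theorem 1.2 also follow from Taubes' proof of the Weinstein conjecture in dimension three [T3], which uses Seiberg--Witten Floer homology.

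None of those results is used below. Our one deep input is the existence theorem on which [C] is also based. Let $K$ denote the canonical bundle of $(X,\omega)$.

\begin{thm}[Taubes {[T1], [T2]}]
Suppose $(X,\omega)$ is a closed symplectic 4-manifold with $b_2^+(X)>1$, and $J$ is an $\omega$-compatible almost complex structure. Then there are a closed Riemann surface $\Sigma$, possibly disconnected or empty, and a $J$-holomorphic map $f:\Sigma\to X$ such that $f_*[\Sigma]$ is Poincar\'e dual to $c_1(K)$.
\end{thm}

This is [T2, Theorem 1.3] combined with the non-vanishing of the Seiberg--Witten invariant in [T1]. Chen uses the refinement in which $J$ is generic away from the neck and the curve is embedded. We do not need that refinement.

The idea is to take limits of loops instead of surfaces. Cut the curve by a level of the collar of $S$, and parametrize the resulting circles so that $\alpha(\dot\gamma)=1$. If the collar is stretched by a factor $n$, the area of the curve bounds the average over all levels of
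\[
\int\bigl(1+n|\dot\gamma-v|^2\bigr)\,ds .
\]
On some level, therefore, the circles have bounded total period and nearly solve Reeb's equation in $L^2$. An elementary inequality shows that none of them has small period. So their number is bounded, and along a subsequence \emph{every one of them} converges to a closed characteristic. Assertion (1) then records the homology class of the level, and assertion (2) the fact that the level is not empty.

Two remarks are in order. First, the dimension of $X$ matters only in Theorem 1.3. The passage from curves to orbits is valid in every dimension and for curves of unbounded genus. Second, multiplicities cannot be avoided in (1). A section of the elliptic surface $E(5)$ is a symplectic sphere of square $-5$. It has a neighborhood whose boundary is an irrational ellipsoid modulo $\Z/5$. This boundary has just two simple Reeb orbits, both in the class of the fiber $F$, which generates $H_1=\Z/5$. By adjunction, $-c_1(\xi)$ is dual to $3F$.

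\medskip
\centerline{\bf Acknowledgments}
\smallskip

The plan of stretching Taubes' curves and intersecting them with copies of $S$ is Chen's, as are the topological observations in Steps 2 and 3. Lemma 2.1 comes from the familiar isoperimetric bound of the action of a loop by its length squared; compare [MS, \S4.4]. The convergence argument in Lemma 2.2 is standard in Floer theory; compare [Sa]. The contribution here is to apply these two facts directly to level circles parametrized by $\alpha$, by means of identity \eqref{area}. I have not seen this done elsewhere.

\section{The proof}

We use only one property of a $J$-holomorphic map $f:(\Sigma,j)\to X$, where $J$ is $\omega$-compatible. Since
\[
f^*\omega(z,jz)=\omega\bigl(df(z),J\,df(z)\bigr),
\]
the form $f^*\omega$ is non-negative, and it vanishes only where $df=0$.

Next we recall the usual collar of $S$. By the relative Poincar\'e lemma, $\omega$ has a primitive $\lambda$ near $S$ which pulls back to $\alpha$. Define $Z$ by $\omega(Z,\cdot)=\lambda$. Then $\lambda(Z)=0$ and $L_Z\lambda=\lambda$, and $Z$ is transverse to $S$ because $\omega(Z,v)=1$. Flowing along $Z$ for time $\log r$ identifies a neighborhood of $S$ with $(1-2\delta,1+2\delta)\times S$ for some $\delta>0$, in such a way that
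\[
S=\{1\}\times S,\qquad \omega=d(r\alpha)=dr\wedge\alpha+r\,d\alpha .
\]

Fix a complex structure $J_\xi$ on $\xi$ compatible with $d\alpha$. Embed $S$ smoothly in some $\R^N$, and scale the embedding down until the Euclidean norm satisfies
\begin{equation}\label{norm}
|v|\le1,\qquad |w|^2\le d\alpha(w,J_\xi w)\quad\text{for all }w\in\xi .
\end{equation}
By a \emph{transverse loop} we mean a smooth map $\gamma:\R/T\Z\to S$, with $T>0$, such that $\alpha(\dot\gamma)\equiv1$. Its \emph{period} and \emph{error} are
\[
T(\gamma)=T,\qquad E(\gamma)=\int_0^T|\dot\gamma-v(\gamma)|^2\,ds .
\]
For a finite family $\Gamma$ of transverse loops, $T(\Gamma)$, $E(\Gamma)$ and $[\Gamma]\in H_1(S)$ denote the sums of the periods, errors and homology classes of its members.

\begin{lem}
There is a constant $c>0$ such that $T(\gamma)+E(\gamma)\ge c$ for every transverse loop $\gamma$.
\end{lem}

\begin{proof}
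Write $\alpha_x=\langle a(x),\cdot\rangle$ with $a:S\to\R^N$ smooth, and let $L>0$ bound the operator norm of $da$. Let $\gamma$ have period $T$, error $E$ and Euclidean length $\ell$. Since $\int_0^T\dot\gamma\,ds=0$ in $\R^N$,
\[
T=\int_0^T\bigl\langle a(\gamma(s))-a(\gamma(0)),\dot\gamma(s)\bigr\rangle\,ds\le L\ell^2 .
\]
By Cauchy--Schwarz and $|v|\le 1$,
\[
\ell^2\le T\int_0^T|\dot\gamma|^2\,ds\le 2T(T+E).
\]
Hence $T+E\ge 1/(2L)$.
\end{proof}

\begin{lem}
Let $\Gamma_n$ be finite families of transverse loops with $T(\Gamma_n)$ bounded and $E(\Gamma_n)\to0$. Then, along a subsequence, the $\Gamma_n$ have a constant number $k\geq0$ of members, and these are freely homotopic to fixed closed characteristics $\gamma_1,\dots,\gamma_k$, possibly multiply covered and oriented by $\alpha$.
\end{lem}

\begin{proof}
By Lemma 2.1, for large $n$ every member of $\Gamma_n$ has period at least $c/2$. So the number of members is bounded, and we may take it to be a constant $k$.

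Fix $i$ with $1\le i\le k$. Let $T_n$ be the period of the $i$-th member of $\Gamma_n$, and let $x_n:\R/\Z\to S$ be that member, reparametrized linearly. We may assume that $T_n\to T\ge c/2$. We have
\begin{equation}\label{approx}
\int_0^1|\dot x_n-T_nv(x_n)|^2\,d\sigma\le T_nE(\Gamma_n)\longrightarrow0 .
\end{equation}
Thus $\dot x_n$ is bounded in $L^2$, and the $x_n$ are equicontinuous by Cauchy--Schwarz. By Arzel\`a--Ascoli, a subsequence converges uniformly to a loop $x:\R/\Z\to S$. By \eqref{approx},
\[
x(\sigma)=x(0)+T\int_0^\sigma v(x(\sigma'))\,d\sigma'\qquad\text{in }\R^N .
\]
So $\dot x=Tv(x)$ with $T>0$, and $\gamma_i=x$ is a closed characteristic oriented by $\alpha$. It is homotopic to $x_n$ for large $n$, by uniform convergence. Repeat this for each $i$.
\end{proof}

\noindent{\bf The Proof of Theorem 1.2:}

\smallskip
{\bf Step 1:} \emph{Choice of a level.}
For each integer $n\ge1$, define $J_n$ on $[1,1+\delta]\times S$ by
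\[
J_n\partial_r=nv,\qquad J_nv=-\tfrac1n\partial_r,\qquad J_n|_\xi=J_\xi .
\]
This is $\omega$-compatible. It extends to an $\omega$-compatible structure on $X$, because the compatible complex structures on a symplectic vector space form a contractible space. Any extension will do. Theorem 1.3 gives a $J_n$-holomorphic map $f_n:(\Sigma_n,j)\to X$ representing the dual of $c_1(K)$. Its area
\[
A=\int_{\Sigma_n}f_n^*\omega=c_1(K)\cdot[\omega]
\]
does not depend on $n$.

On the preimage of $(1,1+\delta)\times S$, write $f_n=(\rho,u)$. The function $\rho$ is a proper map to $(1,1+\delta)$. Its regular values therefore form an open set $R$, which has full measure by Sard's theorem. For $r\in R$, the level $\rho^{-1}(r)$ is a finite, possibly empty, union of circles.

From $\alpha=-n\,dr\circ J_n$ we get $u^*\alpha=-n\,d\rho\circ j$. So $u^*\alpha$ is nowhere zero on the tangent lines of these circles. Let $z$ be the vector field tangent to the circles with $u^*\alpha(z)=1$, and put $\nu=-jz$. Then, for some $w\in\xi$,
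\[
df_n(z)=v+w,\qquad df_n(\nu)=-J_n(v+w)=\tfrac1n\partial_r-J_\xi w .
\]
The basis $(\nu,z)$ is positively oriented and $d\rho(\nu)=1/n>0$. Hence $z$ orients $\rho^{-1}(r)$ as the boundary of $\{\rho\le r\}$. Evaluating both sides on $(\nu,z)$ shows that, on $\rho^{-1}(R)$,
\begin{equation}\label{area}
f_n^*\omega=\bigl(1+n\rho\,d\alpha(w,J_\xi w)\bigr)\,d\rho\wedge u^*\alpha .
\end{equation}

Parametrize each circle of $\rho^{-1}(r)$ by the flow of $z$, and map it to $S$ by $u$. This gives a finite family $\Gamma_{n,r}$ of transverse loops, along which $ds=u^*\alpha$ and $\dot\gamma-v=w$. Now integrate \eqref{area} by Fubini's theorem. Using \eqref{norm}, $\rho\ge1$, and $f_n^*\omega\ge0$ on the rest of $\Sigma_n$, we obtain
\[
\int_R\bigl(T(\Gamma_{n,r})+nE(\Gamma_{n,r})\bigr)\,dr\le A .
\]
So there is a regular value $r_n$ for which $\Gamma_n=\Gamma_{n,r_n}$ satisfies
\[
T(\Gamma_n)+nE(\Gamma_n)\le A/\delta .
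\]
Lemma 2.2 applies to the sequence $\Gamma_n$. From now on we fix one $n$ in the subsequence it provides, and write $S'=\{r_n\}\times S$. Then $f_n$ is transverse to $S'$, the set $f_n^{-1}(S')$ consists of $k$ circles, and there are closed characteristics $\gamma_1,\dots,\gamma_k$, oriented by $\alpha$, with
\[
[\Gamma_n]=[\gamma_1]+\dots+[\gamma_k]\in H_1(S).
\]

\smallskip
{\bf Step 2:} \emph{Proof of (1).}
Since $\omega^2=2r\,dr\wedge\alpha\wedge d\alpha$, the form $\alpha\wedge d\alpha$ orients $S'$ as the boundary of the side $\{r\le r_n\}$. The circles of $f_n^{-1}(S')$ are oriented as the boundary of the preimage of the same side. Restricting a cohomology class to $S'$ is Poincar\'e dual to intersecting its dual cycle with $S'$. Hence $[\Gamma_n]$ is dual to $c_1(K)|_{S'}$ in $S'\cong S$.

As a complex vector bundle, $TX|_{S'}$ is the sum of $\xi$ and the trivial line bundle spanned by $\partial_r$ and $v$. So $c_1(K)|_{S'}=-c_1(\xi)$. It follows that $c_1(\xi)$ is dual to $-[\gamma_1]-\dots-[\gamma_k]$, which proves (1).

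\smallskip
{\bf Step 3:} \emph{Proof of (2).}
We must show that $k\ge1$. An isotopy of $X$ supported in the collar carries $S$ to $S'$, and so carries $W$ to a compact submanifold $W'$ with boundary $S'$. By homotopy invariance, $\omega$ is exact on $W'$ and $c_1(K)|_{W'}\neq0$.

Suppose that $k=0$. Then $f_n$ misses $\partial W'$, so $f_n^{-1}(W')$ is a union of components of $\Sigma_n$. By Stokes' theorem, $f_n^*\omega$ has integral zero on each of these components, so $f_n$ is constant on each. Thus $f_{n*}[\Sigma_n]$ is represented by a cycle in $X\setminus W'$. Its Poincar\'e dual $c_1(K)$ therefore comes from $H^2(X,W')$ and restricts to zero on $W'$. This is a contradiction, and Theorem 1.2 follows.
\hfill$\Box$

\end{document}
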